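\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\modmod}{/\hspace{-0.07cm}/}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\kq}{\mathit{kq}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\Tmf}{\mathit{Tmf}}
\newcommand{\mmf}{\mathit{mmf}}
\newcommand{\BPn}{BP\langle n\rangle}
\newcommand{\BPGLn}{BPGL\langle n\rangle}
\newcommand{\lto}{\longrightarrow}
\newcommand{\ol}{\overline}

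\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}
\newtheorem{ex}[de]{Example}
\numberwithin{equation}{section}

\title{The realizations of motivic $\A\modmod\A(1)$ and $\A\modmod\A(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every field of characteristic not $2$, we prove that motivic $\ko$ is determined after completion by its cohomology $\A\modmod\A(1)$. The same holds for the motivic truncated Brown--Peterson spectra, at all heights and all primes different from the characteristic. Motivic modular forms behave differently. Over every complex function field of transcendence degree at least $2$, the module $\A\modmod\A(2)$ has uncountably many inequivalent realizations.
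\end{abstract}

\maketitle

\section{Introduction}

\subsection{The uniqueness of $\ko$}

Let $\A^{\cl}$ denote the classical Steenrod algebra at a prime $p$. Several of the most useful spectra have cohomology of the form $\A^{\cl}\modmod B$ for a finite sub-Hopf algebra $B$. At the prime $2$, the spectra $\ko$ and $\tmf$ correspond to $\A(1)^{\cl}$ and $\A(2)^{\cl}$. At any prime, $\BPn$ corresponds to the exterior algebra $\E(n)^{\cl}$ on the Milnor operations $Q_0,\dots,Q_n$.

Suppose that two $p$-complete spectra of finite type have cohomology $\A^{\cl}\modmod B$. The obstructions to an equivalence between them lie in the $(-1)$-stem of
\[
\ext_B(\F_p,\A^{\cl}\modmod B).
\]
Adams and Priddy showed that these obstructions vanish for $\ko$ and for $BP\langle 1\rangle$ \cite{AP76}. They split $\A^{\cl}\modmod B$ into invertible $B$-modules, and they used the Picard group of $B$ to identify the summands.

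Angeltveit and Lind took up the problem for $\BPn$ \cite{AL17}. Lee gave a corrected version of their argument, which applies when $p$ is odd or $n\le 3$ \cite{Lee}. The corresponding question for $\tmf$ was raised by Devalapurkar; see \cite[Section 1.4]{Lee}.

\subsection{The motivic setting}

Let $\A$ be the motivic Steenrod algebra. Gheorghe, Isaksen, and Ricka computed the Picard group of $\C$-motivic $\A(1)$ \cite{GIR}. They proposed to use it to decide whether a $\C$-motivic spectrum with cohomology $\A\modmod\A(1)$ is unique, and they left this question open. We answer their question over arbitrary fields, and then we study its analogues at higher heights.

All of our results concern $(p,\eta)$-complete spectra; Definition \ref{de:realization} says precisely what we mean by a realization. Theorem \ref{thm:kq} states that very effective Hermitian $K$-theory $\kq$ is the only realization of $\A\modmod\A(1)$ over any field of characteristic not $2$. Theorem \ref{thm:bpn} states that $\BPGLn$ is the only realization of $\A\modmod\E(n)$, for all $p$ and $n$ and over any field of characteristic not $p$.

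The pattern stops at $\A(2)$. Gheorghe, Isaksen, Krause, and Ricka constructed a $\C$-motivic spectrum $\mmf$ with cohomology $\A\modmod\A(2)$ \cite{GIKR}. Theorem \ref{thm:mmf} states that $\A\modmod\A(2)$ has a continuum of inequivalent realizations over every finitely generated extension of $\C$ of transcendence degree at least $2$. These exotic realizations all become equivalent to $\mmf$ over the algebraic closure, so they are a purely motivic phenomenon.

The proofs rest on three ideas. First, a filtration of the cohomology of the base field reduces the obstruction groups to groups that do not depend on the field. The price is that we need vanishing in infinitely many stems, rather than in the $(-1)$-stem alone. For $\A(1)$, the Picard group supplies this vanishing, by the method of \cite{AP76} and as anticipated in \cite{GIR}.

Second, the obstruction groups for $\E(n)$ are governed by an additive polynomial $\sum v_i x^{p^i}$. We extend scalars so that this polynomial becomes a composite of $n$ additive polynomials of degree $p$. This reduces height $n$ to height $1$, uniformly in $p$.

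Third, a motivic spectrum can be twisted by the product of a symbol in Milnor $K_2$ and an operation of degree $(1,2)$. We find a non-zero operation of this degree on $\mmf$. It comes from an automorphism of order $4$ of the supersingular elliptic curve. A residue map recovers the operation from the twisted spectrum.

We do not decide whether $\A\modmod\A(2)$ has a unique realization over $\C$ or over the function field of a curve. We also do not address uniqueness before completion.

\section{Realizations of motivic Steenrod modules}

\subsection{The motivic Steenrod algebra}

Fix a prime $p$ and a field $F$ of characteristic not $p$. Let $H$ be the mod $p$ motivic Eilenberg--Mac Lane spectrum, and let $\M=H^{*,*}(F)$. Recall that $H^{0,0}(F)=\F_p$, and that
\begin{equation}\label{eq:cone}
H^{a,b}(F)=0 \quad\text{unless}\quad 0\le a\le b.
\end{equation}
When $p=2$, we have $\M=(K^M_*(F)/2)[\tau]$, with $K_j^M(F)/2$ in degree $(j,j)$ and $\tau$ in degree $(0,1)$ \cite{Voe11}. In homological gradings, $H^{a,b}(F)$ has degree $(-a,-b)$.

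The dual Steenrod algebra $\A_*$ is described in \cite{Voe03} and \cite{HKO17}. We write $\xi_j$ and $\tau_j$ for the \emph{conjugates} of the usual generators. Their degrees are $(2p^j-2,p^j-1)$ and $(2p^j-1,p^j-1)$, and
\begin{equation}\label{eq:coproduct}
\Delta\xi_j=\sum_i\xi_i\otimes\xi_{j-i}^{p^i},
\qquad
\Delta\tau_j=1\otimes\tau_j+\sum_i\tau_i\otimes\xi_{j-i}^{p^i}.
\end{equation}
When $p=2$, the relation $\tau_j^2=\tau\xi_{j+1}$ holds modulo the class of $-1$ in $H^{1,1}(F)$.

Let $\E(n)$ be the $\M$-subalgebra of $\A$ generated by $Q_0,\dots,Q_n$. When $p=2$, let $\A(n)$ be the $\M$-subalgebra generated by $\Sq^1,\Sq^2,\dots,\Sq^{2^n}$. The letter $B$ always stands for $\E(n)$, $\A(1)$, or $\A(2)$, and $B_*$ is its dual.

The dual of $\A\modmod B=\A\otimes_B\M$ is the comodule $N_B=\A_*\,\square_{B_*}\M$. It is free over $\M$ on the monomials, square-free in the $\tau_j$, in the following elements:
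\begin{align*}
\E(n)&:\quad \xi_1,\xi_2,\xi_3,\dots,\ \tau_{n+1},\tau_{n+2},\dots;\\
\A(1)&:\quad \xi_1^2,\xi_2,\xi_3,\dots,\ \tau_2,\tau_3,\dots;\\
\A(2)&:\quad \xi_1^4,\xi_2^2,\xi_3,\dots,\ \tau_3,\tau_4,\dots.
\end{align*}
We grade $\ext$ groups in the form $(s,f,w)$, where $s$ is the stem, $f$ is the homological degree, and $w$ is the weight.

\subsection{Realizations}

Cohomology sees only the $(p,\eta)$-completion of a motivic spectrum. Unless stated otherwise, motivic spectra are therefore $(p,\eta)$-complete, and spheres, smash products, colimits, and base change are completed. We write $X_L$ for the base change of $X$ to a field $L$.

Call $X$ \emph{bounded below} if $X/(p,\eta)$ is bounded below in the homotopy $t$-structure. For such $X$, we have
\begin{equation}\label{eq:convergence}
X\simeq\Tot(H^{\wedge\bullet+1}\wedge X).
\end{equation}
Indeed, both sides are complete, and \cite[Theorem 2.3]{BO22} says that they agree modulo $(p,\eta)$. In particular, a map between bounded below spectra is an equivalence if it becomes one after smashing with $H$.

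\begin{de}\label{de:realization}
A \emph{realization} of $\A\modmod B$ is a bounded below motivic spectrum $X$ such that:
\begin{enumerate}
\item $H^{*,*}X$ is isomorphic to $\A\modmod B$ as an $\A$-module; and
\item the $H$-module $H\wedge X$ is a sum of suspensions $\Sigma^{a,b}H$, with one summand for each basis element of $N_B$ of degree $(a,b)$.
\end{enumerate}
\end{de}

By duality, the homology of a realization is isomorphic to $N_B$ as a comodule. Realizations are preserved by extension of the base field.

Condition (2) excludes summands of $H\wedge X$ that bigraded cohomology cannot detect. The next lemma shows that it is automatic for cell complexes of finite type. Here \emph{finite type} means that the weights $b$ of the cells $S^{a,b}$ are bounded below, and that for each $m$ only finitely many cells satisfy $a-b\le m$.

\begin{lemma}
Let $X$ be an uncompleted cell complex of finite type whose cohomology is isomorphic to $\A\modmod B$. Then the completion of $X$ is a realization.
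\end{lemma}

\begin{proof}
A basis of $H^{*,*}X$ gives a map of $H$-modules
\[
H\wedge X\lto\prod_i\Sigma^{a_i,b_i}H\simeq\bigoplus_i\Sigma^{a_i,b_i}H.
\]
The sum and the product agree because $a_i-b_i$ tends to infinity. The cofiber $C$ is a cell $H$-module of finite type with no non-zero module maps to any $\Sigma^{a,b}H$. We must show that $C$ is zero.

By \eqref{eq:cone}, the slice functor $s_q$ on cell $H$-modules fixes cells of weight $q$, kills all other cells, and takes values in sums of modules $\Sigma^{a,q}H$. The lowest non-zero slice of $C$ would give a non-zero map $C\to\Sigma^{a,q}H$. Hence all slices of $C$ vanish.

Given $m$, choose a finite subcomplex $C'$ containing all cells with $a-b\le m$. Then $s_qC'\simeq\Sigma^{-1,0}s_q(C/C')$ is $m$-connective. The slice filtration of $C'$ is finite, so $C'$ is $m$-connective, and so is $C$. Since $m$ is arbitrary, $C$ is zero.
\end{proof}

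\begin{ex}\label{ex:standard}
The spectrum $\kq$ is a realization of $\A\modmod\A(1)$; see \cite[Section 2]{ARO20} and \cite[Section 6.3]{BH20}. For any choice of polynomial generators $v_i$ of $BP_*$, the quotient $\BPGLn=BPGL/(v_{n+1},v_{n+2},\dots)$ is a realization of $\A\modmod\E(n)$ \cite[Theorem 6.19]{Hoy15}.
\end{ex}

\begin{pro}\label{pro:obstruction}
Suppose that $\ext_{B_*}^{-1,f,0}(N_B,\M)=0$ for all $f\ge2$. Then any two realizations of $\A\modmod B$ are equivalent.
\end{pro}

\begin{proof}
Let $X$ and $Y$ be realizations. By \eqref{eq:convergence}, the mapping spectrum $\map(X,Y)$ is the totalization of $\map(X,H^{\wedge\bullet+1}\wedge Y)$. Condition (2) identifies the homotopy groups of this cosimplicial spectrum with a cobar complex. By change of rings, its cohomology is
\[
\ext_{\A_*}(H_{*,*}X,H_{*,*}Y)\cong\ext_{B_*}(N_B,\M).
\]
A comodule isomorphism $H_{*,*}X\to H_{*,*}Y$ lifts to $\pi_0\Tot_1$. The obstruction to lifting from $\Tot_{f-1}$ to $\Tot_f$, after a correction that vanishes in $\Tot_{f-2}$, lies in degree $(-1,f,0)$. Thus we obtain an element of $\lim\pi_0\Tot_f$, and it lifts to a map $X\to Y$ by the Milnor sequence. This map is a homology isomorphism. By condition (2), it is an equivalence after smashing with $H$.
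\end{proof}

\section{Quotients of the ground ring}

We next remove the base field from the obstruction groups. There are two useful decreasing filtrations on $\M$:
\begin{enumerate}
\item[(a)] $\M^j$ is the sum of the groups $H^{a,b}(F)$ with $a\ge j$;
\item[(b)] $\M^j$ is the sum of the groups $H^{a,b}(F)$ with $a+b\ge j$.
\end{enumerate}
We use (a) when $B=\A(1)$, and we use (b) when $B=\E(n)$. A bar denotes reduction modulo the ideal $\M^1$.

In case (a), $\ol\M$ is $\F_2[\tau]$, and $\ol B_*$ is dual to $\C$-motivic $\A(1)$. In case (b), $\ol\M$ is $\F_p$, and $\ol B_*$ is exterior on primitive generators $\tau_0,\dots,\tau_n$. In both cases, $\gr\M$ is free over $\ol\M$.

Give $\xi_j$ and $\tau_j$ the \emph{level} $p^j$. Levels add under multiplication. (This is Mahowald's weight, renamed to avoid a clash with the motivic weight.) By \eqref{eq:coproduct}, the $\ol B_*$-coaction on $\ol N_B$ preserves levels. Hence $\ol N_B$ is the direct sum of its homogeneous parts $\ol N_\ell$, and each of these is finitely generated and free over $\ol\M$.

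\begin{lemma}\label{lem:reduction}
Suppose that $\ext_{\ol B_*}^{s+a,f,w+b}(\ol N_\ell,\ol\M)=0$ for all $\ell$, whenever $(a,b)$ is the cohomological degree of a basis element of $\gr\M$ over $\ol\M$. Then $\ext_{B_*}^{s,f,w}(N_B,\M)=0$.
\end{lemma}

\begin{proof}
Filter the cobar complex $\Hom_{\M}(N_B,B_*^{\otimes\bullet})$ by the submodules $\M^jB_*^{\otimes\bullet}$ of the target. Every monomial other than $1$ has positive topological degree and non-negative weight. Therefore the left and right units of $B_*$ agree on $\M^j$ modulo $\M^{j+1}B_*$. It follows that we have a filtration by subcomplexes, whose $j$th graded piece is
\[
\prod_\ell\ \gr^j\M\otimes_{\ol\M}\Hom_{\ol\M}(\ol N_\ell,\ol B_*^{\otimes\bullet}).
\]
These complexes have no cohomology in degree $(s,f,w)$ by hypothesis. The filtration is complete, because $N_B$ is free and the filtration of $B_*^{\otimes f}$ is finite in each bidegree. Successive approximation now shows that every cocycle of degree $(s,f,w)$ is a coboundary.
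\end{proof}

\section{The realizations of $\A\modmod\A(1)$}

Until Theorem \ref{thm:kq}, we work with $\C$-motivic $\A(1)$ over $\M_2=\F_2[\tau]$. Modules are cohomologically graded, finitely generated, and $\M_2$-free. Let $P_k$ be the dual of $\ol N_{4k}$, so that $\A\modmod\A(1)$ is the sum of the modules $P_k$ for $k\ge 0$. This is the Brown--Gitler splitting used for cooperations in \cite{CQ21} and \cite{Mor25}.

Write $\ext(P)$ for $\ext_{\A(1)}(\M_2,P)$. Duals of projective modules are projective \cite[Lemma 2.11]{GIR}, so these groups depend only on the stable class of $P$ when $f\ge1$. Let $\Omega$ be the algebraic loop functor, and put $\Theta=\Sigma^{-1,0}\Omega$. For $f\ge 1$, we have
\begin{equation}\label{eq:shifts}
\begin{aligned}
\ext^{s,f,w}(\Sigma^{a,b}P)&\cong\ext^{s+a,f,w+b}(P),\\
\ext^{s,f+1,w}(\Theta P)&\cong\ext^{s,f,w}(P).
\end{aligned}
\end{equation}

\subsection{Margolis homology}

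We need two results of Gheorghe, Isaksen, and Ricka. A module $P$ is stably invertible if and only if the Margolis homologies of $P/\tau$ with respect to $Q_0$, $Q_1$, and $\Sq^2$ are one-dimensional \cite[Proposition 4.11]{GIR}. Every invertible module is stably equivalent to some $\Sigma^{a,b}\Omega^cJ^d$, where $J$ is the motivic joker \cite[Theorem 5.4]{GIR}.

For invertible $P$, let $\mu(P)$ be the list of the bidegrees of these three homologies, in the given order. The function $\mu$ takes tensor products to sums \cite[Proposition 4.10]{GIR}.

\begin{lemma}\label{lem:mu}
An invertible module $P$ is determined up to stable equivalence by $\mu(P)$.
\end{lemma}

\begin{proof}
The joker has generators $x$ and $y$ in degrees $(0,0)$ and $(2,0)$, with $\Sq^2x=\tau y$. The $Q_0$-homology and $Q_1$-homology of $J/\tau$ are spanned by $y$, and the $\Sq^2$-homology is spanned by $x$. (The proof of \cite[Lemma 5.2]{GIR} interchanges $x$ and $y$, with no effect on its conclusion.) The functor $\Omega$ shifts each homology by the degree of the operation. Therefore
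\[
\mu(\Sigma^{a,b}\Omega^cJ^d)=\big((a+c+2d,b),\ (a+3c+2d,b+c),\ (a+2c,b+c)\big).
\]
This list determines $a$, $b$, $c$, and $d$.
\end{proof}

Let $Z$ be $\A(1)/\A(1)\Sq^1$. It has basis $1$, $\Sq^2$, $\Sq^1\Sq^2$, $\Sq^2\Sq^1\Sq^2$. Define $K$ by the short exact sequence
\begin{equation}\label{eq:K}
0\lto\Sigma^{5,2}\M_2\lto Z\lto K\lto0.
\end{equation}
By inspection, $K$ is invertible, and
\[
\mu(K)=\big((0,0),(2,1),(3,1)\big),\qquad
\mu(\Theta\M_2)=\big((0,0),(2,1),(1,1)\big).
\]

\begin{lemma}\label{lem:Pk}
Let $e$ be the number of ones in the binary expansion of $k$. Then $P_k$ is stably equivalent to $\Sigma^{4k,2k}\Theta^{k-e}K^{\otimes k}$.
\end{lemma}

\begin{proof}
The three operations act as derivations on
\[
\ol N_{\A(1)}/\tau=\F_2[\xi_1^2,\xi_2,\xi_3,\dots]\otimes E(\tau_2,\tau_3,\dots).
\]
By \eqref{eq:coproduct}, their non-zero values on generators are $Q_0\tau_j=\xi_j$, $Q_1\tau_j=\xi_{j-1}^2$, and $\Sq^2\xi_j=\xi_{j-1}^2$, for $j\ge2$. The three homologies are therefore
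\[
\F_2[\xi_1^2],\qquad E(\xi_2,\xi_3,\dots),\qquad E(\tau_2,\tau_3,\dots).
\]
Each has exactly one monomial of level $4k$. Hence $P_k$ is invertible, with
\[
\mu(P_k)=\big((4k,2k),\ (8k-2e,4k-e),\ (8k-e,4k-e)\big).
\]
The module in the statement has the same list, so Lemma \ref{lem:mu} applies.
\end{proof}

\subsection{The obstruction groups}

\begin{lemma}\label{lem:K}
Suppose that the $Q_0$-homology of $P/\tau$ is concentrated in topological degree $0$. For $s\ne-5$ and $f\ge1$, there is an injection
\[
\ext^{s,f,w}(K\otimes P)\lto\ext^{s+4,f+1,w+2}(P).
\]
\end{lemma}

\begin{proof}
The dual of $Z$ is $\Sigma^{-5,-2}Z$. By change of rings,
\[
\ext(Z\otimes P)\cong\ext_{\A(1)}(Z,\Sigma^{5,2}P)\cong\ext_{\A(0)}(\M_2,\Sigma^{5,2}P).
\]
In each positive homological degree, this is the $Q_0$-homology of $\Sigma^{5,2}P$. The $Q_0$-homology of $P$ lies in topological degree $0$, by the hypothesis and Nakayama's lemma. Thus $\ext^{s,f,w}(Z\otimes P)$ vanishes for $s\neq-5$ and $f\geq 1$. The desired injection is the boundary map for the tensor product of \eqref{eq:K} with $P$.
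\end{proof}

\begin{pro}\label{pro:A1vanish}
The group $\ext^{s,f,w}(P_k)$ is zero if $s-w=-1$, $s\ge-1$, and $f\ge1$.
\end{pro}

\begin{proof}
Use Lemma \ref{lem:Pk}, apply Lemma \ref{lem:K} a total of $k$ times, and then use \eqref{eq:shifts}. The result is an injection
\[
\ext^{s,f,w}(P_k)\lto\ext^{s+8k,f+e,w+4k}(\M_2).
\]
Recall from \cite{IS11} that
\[
\ext(\M_2)=\M_2[h_0,h_1,a,b]/(h_0h_1,\ \tau h_1^3,\ h_1a,\ a^2+h_0^2b),
\]
where $\tau$, $h_0$, $h_1$, $a$, and $b$ have degrees $(0,0,-1)$, $(0,1,0)$, $(1,1,1)$, $(4,3,2)$, and $(8,4,4)$.

Consider a non-zero monomial whose stem exceeds its weight by $4k-1$. This number is odd, so the monomial is divisible by $\tau$. Hence it has the form $\tau^mb^ly$, where $y$ is $h_0^i$, $h_1$, $h_1^2$, or $h_0^ia$. We have $4l\le4k-1$, so its stem is at most $8(k-1)+4$. The target of the injection lies in stem at least $8k-1$, so it is zero.
\end{proof}

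\begin{thm}\label{thm:kq}
Over any field of characteristic not $2$, every realization of $\A\modmod\A(1)$ is equivalent to $\kq$.
\end{thm}

\begin{proof}
For filtration (a), the basis elements of $\gr\M$ have degrees $(j,j)$ with $j\ge0$. Proposition \ref{pro:A1vanish} gives vanishing in all degrees $(j-1,f,j)$ with $f\ge1$. Now apply Lemma \ref{lem:reduction}, Proposition \ref{pro:obstruction}, and Example \ref{ex:standard}.
\end{proof}

\section{The realizations of $\A\modmod\E(n)$}

In this section, $p$ is arbitrary and we use filtration (b). The summands $\ol N_\ell$ are no longer invertible in general, so a different method is needed.

Let $R=\F_p[v_0,\dots,v_n]$, where $v_i$ has weight $p^i-1$ and level $0$. Consider the Koszul complex
\[
\K=R[\xi_1,\xi_2,\dots]\otimes E(\tau_{n+1},\tau_{n+2},\dots),
\qquad d\tau_k=\sum_{i=0}^nv_i\xi_{k-i}^{p^i}.
\]
Its homological degree counts exterior generators. It is a sum of finite free complexes, one in each level. For any such complex, the symbol $\vee$ denotes the sum of the duals of these pieces over the ground ring.

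The Koszul resolution for an exterior algebra identifies the cohomology of $\K^\vee$ with $\bigoplus_\ell\ext_{\ol B_*}(\ol N_\ell,\F_p)$. A class of weight $w$ in $H^i(\K^\vee)$ has stem
\begin{equation}\label{eq:stem}
s=2w-i,
\end{equation}
and $f$ is its polynomial degree in the $v_j$. We will prove that $H^i(\K^\vee)$ lies in negative weights when $i\ge1$.

\subsection{Factoring an additive polynomial}

Assume that $n\ge1$, and let
\[
T=\F_p[a_1,b_1,\dots,a_n,b_n].
\]
Let $\Phi$ be a symbol with $\Phi c=c^p\Phi$, and put $L_m=a_m+b_m\Phi$. Define a ring map $R\to T$ by
\[
\sum_{i=0}^nv_i\Phi^i=L_n\cdots L_1.
\]
It preserves weights if $a_m$ has weight $0$ and $b_m$ has weight $p-1$.

Let $\epsilon_2,\dots,\epsilon_n$ be a basis of $\Z^{n-1}$, and set $\epsilon_1=\epsilon_{n+1}=0$. Give $a_m$ the \emph{multidegree} $\epsilon_{m+1}-\epsilon_m$, and give $b_m$ the multidegree $\epsilon_{m+1}-p\epsilon_m$. By induction, the coefficients of $L_m\cdots L_1$ have multidegree $\epsilon_{m+1}$. Thus $R$ maps into the subring $T_0$ of multidegree zero.

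\begin{lemma}\label{lem:split}
The map $R\to T_0$ is a split injection of $R$-modules.
\end{lemma}

\begin{proof}
The ring $T_0$ is spanned by the monomials $\prod a_m^{x_m}b_m^{y_m}$ such that
\[
x_{m-1}+y_{m-1}=x_m+py_m\qquad(2\le m\le n).
\]
These equations are independent and have a strictly positive solution. Hence $T_0$ is a finitely generated normal monoid algebra of dimension $n+1$. Such algebras are Cohen--Macaulay by a theorem of Hochster \cite{Hoc72}. The equations also show that every non-constant monomial in $T_0$ involves $a_m$ or $b_m$, for each $m$. Grade $T_0$ by $x_n+y_n$. It is then connected, and each $v_i$ has degree $1$.

Suppose that all $v_i$ vanish at a field-valued point of $\Spec T$. A twisted polynomial ring over a field is a domain, so some $L_m$ vanishes at that point. Then every non-constant monomial in $T_0$ vanishes there too. It follows that a power of each such monomial lies in $(v_0,\dots,v_n)T$, and hence in $(v_0,\dots,v_n)T_0$.

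Thus $v_0,\dots,v_n$ is a homogeneous system of parameters in $T_0$. By the Cohen--Macaulay property, $T_0$ is free over $R$, with $1$ as a basis element.
\end{proof}

For $1\le m\le n$, define a complex over $\F_p[a_m,b_m]$ by
\begin{gather*}
\K_m=\F_p[a_m,b_m][c_{m,k}:k\ge m]\otimes E(e_{m,k}:k>m),\\
de_{m,k}=a_mc_{m,k}+b_mc_{m,k-1}^p.
\end{gather*}
Both $c_{m,k}$ and $e_{m,k}$ have level $p^k$ and weight $p^k-1$. Their multidegrees are $\epsilon_m$ and $\epsilon_{m+1}$ respectively. The differential preserves all three gradings.

\begin{lemma}\label{lem:factor}
If $H^i(\K^\vee)$ is non-zero in weight $w$, then
\[
H^*(\K_1^\vee)\otimes_{\F_p}\cdots\otimes_{\F_p}H^*(\K_n^\vee)
\]
is non-zero in cohomological degree $i$, weight $w$, and multidegree zero.
\end{lemma}

\begin{proof}
Let $\K'$ be the $T$-algebra $\K_1\otimes\cdots\otimes\K_n$ with the modified differential
\[
de_{m,k}=a_mc_{m,k}+b_mc_{m,k-1}^p-c_{m+1,k},
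\]
where $c_{n+1,k}=0$. The elements $c_{1,k}$, together with the elements $de_{m,k}$ for $m<n$, are polynomial generators over $T$ for the part of homological degree zero. Therefore, killing $e_{m,k}$ and $de_{m,k}$ for all $m<n$ is a quasi-isomorphism.

In the quotient, $c_{m+1,k}$ is the coefficient of $\Phi^k$ in $L_m\cdots L_1\sum_jc_{1,j}\Phi^j$ for $m<n$. Consequently $de_{n,k}=\sum_iv_ic_{1,k-i}^{p^i}$, and the quotient is $T\otimes_R\K$. In each level, the quotient map is a quasi-isomorphism of finite free complexes, so it remains one after dualizing. By Lemma \ref{lem:split}, $H^i(\K^\vee)$ embeds in the multidegree zero part of $H^i((\K')^\vee)$.

Finally, filter $\K'$ by assigning the value $mp^k$ to $c_{m,k}$ and $e_{m,k}$. This filtration is finite in each level. Only the term $c_{m+1,k}$ in the differential raises it, so the associated graded complex is $\K_1\otimes\cdots\otimes\K_n$. The K\"unneth formula completes the proof.
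\end{proof}

\subsection{The obstruction groups}

Each $\K_m$ has a finer grading by $\Z^3$. Put $r_j=(p^j-1)/(p-1)$, and set
\begin{align*}
|a_m|&=(1,0,0), & |c_{m,m+j}|&=(-r_j,r_j,p^j),\\
|b_m|&=(0,1,0), & |e_{m,m+j}|&=(1-r_j,r_j,p^j).
\end{align*}
The differential is homogeneous because $r_j=1+pr_{j-1}$. An element of $\K_m^\vee$ of degree $(x,y,-d)$ has the same weight and multidegree as the Laurent monomial $a_m^xb_m^yc_{m,m}^{-d}$.

\begin{lemma}\label{lem:heightone}
Suppose that $H^i(\K_m^\vee)$ is non-zero in degree $(x,y,-d)$. Then $d\ge0$, $x\ge0$, and $y\ge-d$. If $i\ge1$, then also $x<d$ and $y<0$.
\end{lemma}

\begin{proof}
We omit the subscript $m$. A monomial in the $c_k$ and $e_k$ with $i$ exterior factors has degree $(i-r,r,d)$, where $0\le i\le r\le d$. The product of its dual with $a^{x'}b^{y'}$ has $x=x'+r-i$ and $y=y'-r$. This gives the first assertion.

The same formulas show that $x\ge d$ forces $x'\ge0$. So in these degrees, the complex $\K_m^\vee$ does not change when $a$ is inverted. Likewise, if $y\ge0$, then the complex does not change when $b$ is inverted.

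After inverting $a$, the elements $de_k$ form a regular sequence that eliminates all $c_k$ except the first. After inverting $b$, they form a regular sequence with leading terms $c_{k-1}^p$, and the quotient is free on the monomials with exponents less than $p$. In either case, $\K_m$ becomes a free resolution of a free module. Its dual then has no cohomology in positive degrees.
\end{proof}

\begin{pro}\label{pro:Envanish}
For $i\ge1$, the group $H^i(\K^\vee)$ is concentrated in negative weights.
\end{pro}

\begin{proof}
When $n=0$, this already holds for cochains. For $n\ge1$, consider a non-zero tensor product as in Lemma \ref{lem:factor}, with factors in degrees $(x_m,y_m,-d_m)$. Its weight is
\[
w=\sum_{m=1}^n(p-1)y_m-\sum_{m=1}^n(p^m-1)d_m.
\]
Put $z_m=x_m+y_m$ for $m\ge1$, and put $z_0=x_1+py_1+d_1$. Since the multidegree is zero, we have $z_{m-1}=x_m+py_m+d_m$ for $1\le m\le n$. Using $x_m\ge0$, we obtain
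\begin{equation}\label{eq:recursion}
(p-1)y_m=z_{m-1}-z_m-d_m,\qquad z_{m-1}\le pz_m+d_m.
\end{equation}

Some factor, say the $l$th, has positive cohomological degree. Lemma \ref{lem:heightone} gives $y_l<0$ and $x_l<d_l$. Hence $z_l\le d_l$ and $z_{l-1}\le pd_l$. If $l<n$, then \eqref{eq:recursion} and the inequality $z_n\ge-d_n$ give
\[
\sum_{m>l}(p-1)y_m=z_l-z_n-\sum_{m>l}d_m\le d_l.
\]
This bound also holds when $l=n$, since the sum is then empty. Iterating the inequality in \eqref{eq:recursion} gives $z_0\le p^{l-1}z_{l-1}+\sum_{m<l}p^{m-1}d_m$. Therefore
\begin{align*}
\sum_{m<l}(p-1)y_m&=z_0-z_{l-1}-\sum_{m<l}d_m\\
&\le(p^l-p)d_l+\sum_{m<l}(p^{m-1}-1)d_m.
\end{align*}
Add these two bounds to the strict inequality $(p-1)y_l<0$. Since $p^l-p+1\le p^l-1$, the result is $w<0$.
\end{proof}

\begin{rk}
The complex $\K^\vee$ also computes the classical obstruction groups for $\BPn$. The vanishing theorems of \cite{AL17} and \cite{Lee} concern odd values of $i$, and \cite{Lee} restricts $n$ when $p=2$. Over a general field, even values of $i$ contribute obstructions as well.
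\end{rk}

\begin{thm}\label{thm:bpn}
Let $p$ be a prime and let $n\ge0$. Over any field of characteristic not $p$, every realization of $\A\modmod\E(n)$ is equivalent to $\BPGLn$. In particular, the completed spectrum $\BPGLn$ does not depend on the choice of generators.
\end{thm}

\begin{proof}
Let $0\le a\le b$. By \eqref{eq:stem}, a class of stem $a-1$ and weight $b$ has $i=2b-a+1\ge1$. It is zero by Proposition \ref{pro:Envanish}. Now apply \eqref{eq:cone}, Lemma \ref{lem:reduction}, Proposition \ref{pro:obstruction}, and Example \ref{ex:standard}.
\end{proof}

\section{An exotic operation on modular forms}

From now on, $p=2$. In this section, we construct a non-zero map $\Sigma^{1,2}\mmf\to\mmf$ over $\C$.

\subsection{The classical operation}

The spectra $\tmf$ and $\Tmf$ are understood to be $2$-complete. Let $E$ be the Lubin--Tate spectrum of the supersingular curve $y^2+y=x^3$ over $\F_4$, and let $\mathfrak m$ be the maximal ideal of $E_0=W(\F_4)[[u_1]]$. The stabilizer group $\mathbb S$ consists of the units in the maximal order of the quaternion division algebra over $\Q_2$. It contains the automorphism group $G$ of the curve, which has order $24$. Choose an element $\gamma$ of order $4$ in $G$. It generates a subgroup $C_4$ that contains $C_2=\{\pm1\}$.

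We use the following known facts.
\begin{enumerate}
\item[(T1)] The ring $MU_*\tmf$ is polynomial over $\Z_2$ on generators of even degree. There is a class $c_4$ in $\pi_8\tmf$ lifting the modular form $c_4$, and its image in $MU_*\tmf/2$ is non-zero. The ring $\pi_*\tmf\otimes\Q$ lies in degrees divisible by $4$ \cite{tmfbook}, \cite{Mat16}.
\item[(T2)] The spectrum $\tmf$ is the connective cover of $\Tmf$. The fiber of the map $\Tmf\to L_{K(2)}\tmf$ is a module over $L_{K(1)}\tmf$, where $c_4$ is invertible \cite[Chapter 12]{tmfbook}.
\item[(T3)] We have $L_{K(2)}\tmf=E^{h(G\rtimes\mathrm{Gal})}$, and $E^{hG}$ is a free module of rank $2$ over this ring. The homotopy of $L_{K(2)}(E\wedge\tmf)$ is the ring of continuous functions from $\mathbb S/G$ to $E_*$ \cite{tmfbook}, \cite[Section 1]{BG18}, \cite{DH04}.
\item[(T4)] A unit in $\pi_2E$ lifts to a $C_2$-equivariant map $S^{\rho_2}\to E$, where $\rho_2$ is the real regular representation. The map $\pi_{16k}E^{hC_2}\to\pi_{16k}E$ is surjective for all $k$. Both statements are contained in \cite[Theorem 1.2]{HS20}.
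\item[(T5)] The kernel of $\pi_*E^{hC_4}\to\pi_*E$ is nilpotent, because the homotopy fixed point spectral sequence has a horizontal vanishing line \cite{DLS}.
\end{enumerate}

Let $\rho_4$ be the real regular representation of $C_4$. The norm of the map in (T4) is a $C_4$-equivariant map $S^{\rho_4}\to E$ whose underlying class in $\pi_4E$ is a unit.

\begin{de}
Let $\alpha$ in $\pi_1E^{hC_4}$ be the restriction of this map to the fixed circle $S^1\subset S^{\rho_4}$.
\end{de}

This class is familiar from the computations in \cite{HHR17}. We prove directly the two properties that we need.

\begin{lemma}\label{lem:alpha}
The class $\alpha$ is non-zero, and it is annihilated by a power of $c_4$.
\end{lemma}

\begin{proof}
The map $S^{\rho_4}\to E$ lifts to the Borel equivariant cover $\tau_{\ge4}E$. The group $C_4$ acts trivially on $E_4/\mathfrak m\cong\F_4$, so the composite
\[
S^1\lto S^{\rho_4}\lto\tau_{\ge4}E\lto\Sigma^4H\F_4
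\]
is a unit multiple of the Stiefel--Whitney class $w_3(\rho_4-1)$. The representation $\rho_4-1$ is the sum of the sign and rotation representations. Thus $w_3$ is the product of the generators of $H^1(C_4;\F_2)$ and $H^2(C_4;\F_2)$, which is non-zero.

This shows that $\alpha$ lifts to a non-zero class in $\pi_1(\tau_{\ge4}E)^{hC_4}$. The kernel of the map from this group to $\pi_1E^{hC_4}$ is a quotient of $\pi_2(\tau_{\le2}E)^{hC_4}=(\pi_2E)^{C_4}$. The latter is zero, since $-1$ acts by negation on $\pi_2E$. Therefore $\alpha\ne0$.

The $C_2$-fixed subspace of $\rho_4$ has dimension $2$, so $\alpha$ restricts to zero in $\pi_1E^{hC_2}$. Hence $\alpha$ annihilates the ideal $I$ of transfers from $\pi_*E^{hC_2}$. It suffices to show that $I$ contains a power of $c_4$.

The element $\gamma$ acts non-trivially on $E_0/2$. Otherwise, it would lift to an automorphism of order $4$ of the universal deformation modulo $2$. This is impossible, because the generic fiber has height $1$ and its automorphism group is $\Z_2^\times$. So we can choose $y$ in $E_0$ such that $t=y+\gamma y$ is non-zero modulo $2$. The ideal $(2,t)$ then contains a power of $\mathfrak m$.

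The form $c_4$ vanishes on the supersingular curve, so $c_4^N=2a+tb$ for some $N$ and some $a$ and $b$ in $E_{8N}$. Multiplying the four $C_4$-conjugates of this equation gives $c_4^{4N}=2a'+tb'$, where $a'$ and $b'$ are invariant. In other words, $c_4^{4N}=z+\gamma z$ for $z=a'+yb'$. By (T4), $z$ lifts to $\pi_{32N}E^{hC_2}$. The transfer of this lift has the same image in $\pi_*E$ as $c_4^{4N}$. By (T5), $c_4$ is nilpotent modulo $I$.
\end{proof}

The next lemma turns $\alpha$ into an operation. It is an instance of the double coset decomposition of Goerss, Henn, Mahowald, and Rezk \cite[Section 2]{GHMR}.

\begin{lemma}\label{lem:retract}
The $E^{hG}$-module $E^{hC_4}$ is a retract of $\map(\tmf,E^{hG})$.
\end{lemma}

\begin{proof}
For $g$ and $g'$ in $G$, the solutions $x\in\Q_2(\gamma)$ of $gx=xg'$ form a $\Q_2$-subspace. It is a proper subspace unless $g=g'$ commutes with $\gamma$, in which case $g$ lies in $G\cap\Q_2(\gamma)=C_4$. Choose $x$ in $\Z_2[\gamma]^\times$ outside these finitely many proper subspaces. Then $x$ commutes with $C_4$, and the point $xG$ of $\mathbb S/G$ has stabilizer $C_4$ in $G$.

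Let $Y=L_{K(2)}(E\wedge\tmf)$, so that
\[
\map(\tmf,E^{hG})\simeq\map_E(Y,E)^{hG}.
\]
Choose a $C_4$-invariant open and closed neighborhood $U$ of $xG$ whose six translates under $G/C_4$ are disjoint. By (T3), $U$ determines a factor $Y_U$ of the commutative $E$-algebra $Y$. The product of the six translates of $Y_U$ is a $G$-equivariant factor of $Y$, and it is induced from $C_4$. Hence $\map_E(Y_U,E)^{hC_4}$ is a retract of $\map_E(Y,E)^{hG}$.

Since $x$ commutes with $C_4$, the composite $\tmf\to E\xrightarrow{x}E$ induces a $C_4$-equivariant $E$-algebra map $Y\to E$. On homotopy groups, it is evaluation at $xG$, so it factors through $Y_U$. This splits the unit $E\to Y_U$ equivariantly. Therefore $E^{hC_4}$ is a retract of $\map_E(Y_U,E)^{hC_4}$.
\end{proof}

\begin{pro}\label{pro:theta-cl}
There is a non-zero map $\theta^{\cl}:\Sigma\tmf\to\tmf$ that is a composite of two maps, each of which is zero on $MU$-homology.
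\end{pro}

\begin{proof}
By Lemmas \ref{lem:alpha} and \ref{lem:retract} and by (T3), the group $\pi_1\map(\tmf,L_{K(2)}\tmf)$ contains a non-zero element annihilated by some $c_4^N$. By (T2), the map
\[
\map(\tmf,\Tmf)\lto\map(\tmf,L_{K(2)}\tmf)
\]
is an equivalence modulo $c_4^N$. The long exact sequences for multiplication by $c_4^N$ show that our element lifts to a map $\Sigma\tmf\to\Tmf$ annihilated by $c_4^N$. Since $\tmf$ is the connective cover of $\Tmf$, we obtain a non-zero map $\theta^{\cl}:\Sigma\tmf\to\tmf$ with $c_4^N\theta^{\cl}=0$.

Let $W$ be the fiber of $c_4^N:\tmf\to\Sigma^{-8N}\tmf$. Then $\theta^{\cl}$ factors as
\[
\Sigma\tmf\lto W\lto\tmf.
\]
By (T1), multiplication by $c_4^N$ on $MU_*\tmf$ is injective with torsion-free cokernel. Thus the second map is zero on $MU$-homology, and $MU_*W$ is torsion-free. The rational homotopy groups of $\Sigma\tmf$ and of $W$ lie in degrees congruent to $1$ and to $3$ modulo $4$ respectively. So the first map is rationally null, and it too is zero on $MU$-homology.
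\end{proof}

\subsection{The motivic operation}

For a spectrum $X$, consider the filtered spectrum
\[
\Gamma_wX=\Tot\tau_{\ge2w}(X\wedge MU^{\wedge\bullet+1}).
\]
We recall three results from \cite[Sections 3, 5, and 6]{GIKR}. If $X$ is bounded below, then the colimit of $\Gamma_\star X$ is $X$. After $2$-completion, $\Gamma_\star S^0$-modules are equivalent to cellular $\C$-motivic spectra, and $\pi_{s,w}$ corresponds to $\pi_s\Gamma_w$. Finally, $\mmf=\Gamma_\star\tmf$ has cohomology $\A\modmod\A(2)$.

\begin{lemma}\label{lem:mmf}
The $(2,\eta)$-completion of $\mmf$ is a realization of $\A\modmod\A(2)$. Completion does not change the bigraded self-maps of $\mmf$.
\end{lemma}

\begin{proof}
The group $\pi_{s,w}\mmf$ is computed from the part of the Adams--Novikov $E_2$-page for $\tmf$ in which $s+f\ge2w$. This page is concentrated in the range $0\le f\le s$. So $\pi_{s,*}\mmf$ is finitely generated over $\Z_2[\tau]$, and $\pi_{s,w}\mmf=0$ if $s<0$ or $s<w$.

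Vanishing for $s<0$ implies that $\eta$-completion does not change maps from cellular spectra into $\mmf$. Vanishing for $s<w$ implies that $\mmf/2$ can be built from cells $S^{s,w}$ with $s\ge w$, so $\mmf$ is bounded below. The homotopy of the cellular $H$-module $H\wedge\mmf$ is finitely generated over $\F_2[\tau]$ in each stem. The cohomology is free, so the universal coefficient theorem shows that the homology is free on a dual basis. This gives condition (2).
\end{proof}

\begin{pro}\label{pro:theta}
There is a non-zero $\C$-motivic map $\theta:\mmf\to\Sigma^{-1,-2}\mmf$.
\end{pro}

\begin{proof}
Work with modules over $\tau_{\ge2\star}MU^{\wedge\bullet+1}$ in cosimplicial filtered spectra. They have a $t$-structure in which an object is connective if its value at $w$ is $2w$-connective for all $w$; see \cite[Section 2.2]{GIKR}. For a spectrum $X$, let $\widetilde X$ be $X\wedge MU^{\wedge\bullet+1}$ with the constant filtration.

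If $X\to Y$ is zero on $MU$-homology, then $\widetilde X\to\widetilde Y$ is zero on all homotopy objects. Hence $\tau_{\ge r}\widetilde X\to\tau_{\ge r}\widetilde Y$ lifts to $\tau_{\ge r+1}\widetilde Y$. Applying this twice to Proposition \ref{pro:theta-cl}, we lift $\theta^{\cl}$ to a map
\[
\Sigma\tau_{\ge0}\widetilde{\tmf}=\tau_{\ge1}\widetilde{\Sigma\tmf}\lto\tau_{\ge3}\widetilde{\tmf}=\tau_{\ge4}\widetilde{\tmf}.
\]
The last equality holds because $MU_*\tmf$ is even. Totalization gives a module map $\Sigma\Gamma_\star\tmf\to\Gamma_{\star+2}\tmf$, that is, a map $\Sigma^{1,0}\mmf\to\Sigma^{0,-2}\mmf$. Its colimit is $\theta^{\cl}$, so it is non-zero.
\end{proof}

\section{The realizations of $\A\modmod\A(2)$}

\subsection{Twisting by a symbol}

Let $F_0=\C(t_1,t_2)$. A unit $x$ of a field determines a map $[x]:S^{0,0}\to S^{1,1}$. Fix a complex number $a$, and consider the map
\[
\sigma=[t_1-a][t_2]:S^{0,0}\lto S^{2,2}
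\]
over $F_0$. Its image in $\M$ is a non-zero symbol, which we also call $\sigma$.

\begin{lemma}\label{lem:stems}
Over any algebraic extension of $F_0$, the homotopy groups $\pi_{s,w}$ of the completed sphere vanish for $s<-2$.
\end{lemma}

\begin{proof}
The field has cohomological dimension at most $2$, so $\M$ vanishes in topological degrees greater than $2$. Hence the normalized cobar complex of $\A_*$ vanishes in stems less than $-2$. It follows that the partial totalizations in \eqref{eq:convergence} have no homotopy below stem $-2$, and that the maps between them are surjective in stem $-2$. Now use the Milnor sequence.
\end{proof}

\begin{lemma}\label{lem:Lambda}
Over $F_0$, there are a bounded below spectrum $\Lambda$, a map $\phi:\Lambda\to S^{2,2}$, and a cofiber sequence
\[
S^{0,0}\xrightarrow{\ \iota\ }\Lambda\xrightarrow{\ \varepsilon\ }\Sigma^{-1,-2}\Lambda\xrightarrow{\ \Sigma^{-1,-2}\phi\ }S^{1,0}
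\]
such that $\phi\iota=\sigma$. The spectrum $\Lambda$ has one cell $S^{-k,-2k}$ for each $k\ge0$.
\end{lemma}

\begin{proof}
Start with $\Lambda_0=S^{0,0}$ and $\phi_0=\sigma$. Given $\phi_k:\Lambda_k\to S^{2,2}$, let $\Lambda_{k+1}$ be the fiber of $\Sigma^{-1,-2}\phi_k$. In particular, there is a map $\Lambda_0\to\Lambda_1$ with cofiber $S^{-1,-2}$.

Suppose that $k\geq 1$ and that we have a map $\Lambda_{k-1}\to\Lambda_k$ with cofiber $S^{-k,-2k}$. The obstruction to extending $\phi_{k-1}$ to a map $\phi_k$ lies in $\pi_{-k-3,-2k-2}$, which is zero by Lemma \ref{lem:stems}. Passing to fibers gives a map $\Lambda_k\to\Lambda_{k+1}$ with cofiber $S^{-k-1,-2k-2}$. Let $\Lambda$ and $\phi$ be the colimits.
\end{proof}

The fiber of $\varepsilon\wedge1$ on $\Lambda\wedge\mmf$ is $\mmf$ itself. We perturb this map by the operation of Proposition \ref{pro:theta}, omitting base change from the notation.

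\begin{de}\label{de:Xa}
Define the $F_0$-motivic spectrum $X_a$ by the fiber sequence
\[
X_a\xrightarrow{\ j\ }\Lambda\wedge\mmf\xrightarrow{\ \varepsilon\wedge1-1\wedge\theta\ }\Sigma^{-1,-2}\Lambda\wedge\mmf.
\]
Let $\kappa:X_a\to\Sigma^{2,2}\mmf$ be the composite $(\phi\wedge1)j$.
\end{de}

Compose the equation $(\varepsilon\wedge1)j=(1\wedge\theta)j$ with $\Sigma^{-1,-2}\phi\wedge1$. The left side becomes zero by Lemma \ref{lem:Lambda}. Therefore
\begin{equation}\label{eq:thetakappa}
(\Sigma^{2,2}\theta)\,\kappa=0.
\end{equation}
Write $u$ for the generator of $H^{0,0}\mmf$.

\begin{lemma}\label{lem:Xa}
The spectrum $X_a$ is a realization of $\A\modmod\A(2)$. There is an equivalence of $H$-modules $H\wedge X_a\simeq H\wedge\mmf$ that identifies $H\wedge j$ with $H\wedge\iota\wedge1$. If $u'$ generates $H^{0,0}X_a$, then $\kappa^*u=\sigma u'$.
\end{lemma}

\begin{proof}
The spectrum $X_a$ is bounded below because $\Lambda$ and $\mmf$ are. The class $\theta^*u$ lies in $H^{-1,-2}\mmf=0$, and $u$ generates the cohomology over $\A$. So $\theta$ is zero on cohomology. Since $H\wedge\mmf$ is a free module of finite type, $H\wedge\theta$ is null as a module map. This gives the asserted equivalence, and hence condition (2).

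Let $\lambda:H^{*,*}\mmf\to H^{*,*}X_a$ be the resulting $\M$-linear isomorphism, and let $u'=\lambda(u)$. Because $\phi\iota=\sigma$, we have $\kappa^*=\sigma\lambda$.

All basis elements of $H^{*,*}X_a$ other than $u'$ have topological degree at least $8$. By \eqref{eq:cone}, $H^{*,*}X_a$ vanishes in degrees $(1,0)$, $(2,1)$, and $(4,2)$. Thus $\Sq^1$, $\Sq^2$, and $\Sq^4$ annihilate $u'$, and there is an $\A$-linear map
\[
\lambda':H^{*,*}\mmf=\A\modmod\A(2)\lto H^{*,*}X_a
\]
that takes $u$ to $u'$. Steenrod operations commute with $\sigma$, since it comes from a map of spheres. So $\sigma\lambda'$ and $\kappa^*$ are both $\A$-linear, and they agree on $u$. Hence $\sigma(\lambda'-\lambda)=0$.

The target is $\M$-free and $\sigma\neq0$, so $\lambda'$ and $\lambda$ agree modulo the augmentation ideal of $\M$. By the graded Nakayama lemma, $\lambda'$ is an isomorphism.
\end{proof}

\subsection{Distinguishing the twists}

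We now find field extensions over which $X_a$ does, and does not, become equivalent to $\mmf$.

\begin{lemma}\label{lem:trivial}
Suppose that an extension $L$ of $F_0$ contains a compatible system of $2^k$th roots of $t_1-a$, for all $k$. Then $(X_a)_L$ is equivalent to $\mmf_L$.
\end{lemma}

\begin{proof}
We may assume that $L$ is generated over $F_0$ by these roots, so that Lemma \ref{lem:stems} applies. Since $-1$ is a square, the relation $[x^2]=2[x]$ holds \cite[Chapter 3]{Mor12}. Thus $[t_1-a]$ lies in the image of a homomorphism from $\Z[1/2]$. It vanishes in the completed sphere, and so does $\sigma$.

Consequently $\phi$ factors through $\Lambda/\Lambda_0$. By Lemma \ref{lem:stems}, the spectrum $\map(S^{-k,-2k},S^{2,2})$ is $k$-connective. Hence $\map(\Lambda/\Lambda_0,S^{2,2})$ is $1$-connective, and $\phi$ is null. It follows that $\iota$ has a retraction $r$. By Lemma \ref{lem:Xa}, the map $(r\wedge1)j:X_a\to\mmf$ is an equivalence after smashing with $H$, so it is an equivalence.
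\end{proof}

For the opposite conclusion, we need residues. Let $L$ be the fraction field of the henselization of $\mathbb A^d_\C$ at a closed point, and let $z_1,\dots,z_d$ be coordinates centered at that point. For $\C$-motivic spectra $Y$ and $Y'$, there is a homomorphism
\[
\partial:[Y_L,\Sigma^{d,d}Y'_L]\lto[Y,Y'],
\]
natural in $Y$ and $Y'$, such that
\begin{equation}\label{eq:residue}
\partial([z_1]\cdots[z_d]\,g_L)=\pm g
\end{equation}
for every $g:Y\to Y'$.

This is the iterated residue of \cite{Mor12}. To recall it, consider a discrete valuation ring that is essentially smooth over $\C$, with uniformizer $z$, fraction field $L'$, and residue field $L''$. Homotopy purity gives a map of pro-spectra from $\Sigma^{1,1}\Sigma^\infty_+\Spec L''$ to $\Sigma^\infty_+\Spec L'$. If a class $x$ is defined over the valuation ring, then $[z]x$ pulls back to the specialization of $x$. Iterating along $z_1,\dots,z_d$ gives a natural transformation $q_*q^*\Sigma^{d,d}\to\mathrm{id}$, where $q$ is the map $\Spec L\to\Spec\C$. It passes to completions because $q_*$ commutes with completion.

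\begin{lemma}\label{lem:nontrivial}
Let $d\ge2$, and let $L$ be the fraction field of the henselization of $\Spec\C[t_1,\dots,t_d]$ at $(a,0,\dots,0)$. Then $(X_a)_L$ is not equivalent to $\mmf_L$.
\end{lemma}

\begin{proof}
Suppose that $g:\mmf_L\to(X_a)_L$ is an equivalence. Define a $\C$-motivic self-map of $\mmf$ by
\[
h=\partial([t_3]\cdots[t_d]\,\kappa g).
\]
Naturality of $\partial$ and \eqref{eq:thetakappa} give $\theta h=0$.

On the other hand, $g^*u'=u$, since $H^{0,0}\mmf_L=\F_2$. So $(\kappa g)^*u=\sigma u$ by Lemma \ref{lem:Xa}. Naturality of $\partial$ and \eqref{eq:residue} give
\[
h^*u=\partial([t_1-a][t_2]\cdots[t_d]\,u)=u.
\]
Since $u$ generates the cohomology, $h$ induces the identity on cohomology. By condition (2), $H\wedge h$ is an equivalence, and so is $h$. Therefore $\theta=0$, which contradicts Proposition \ref{pro:theta}.
\end{proof}

\begin{thm}\label{thm:mmf}
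Let $F$ be a finitely generated extension of $\C$ of transcendence degree at least $2$. Then $\A\modmod\A(2)$ has a family of $2^{\aleph_0}$ pairwise inequivalent realizations over $F$. None of them is equivalent to $\mmf_F$, and all of them become equivalent to $\mmf$ over the algebraic closure of $F$.
\end{thm}

\begin{proof}
Choose a transcendence basis $t_1,\dots,t_d$. Then $F$ is the function field of a variety with an \'etale map to $\mathbb A^d_\C$. After a translation, the image of this map contains the origin. The image is open, so it contains $(b,0,\dots,0)$ for all $b$ in a cofinite subset $D$ of $\C$. Consider the realizations $(X_a)_F$ for $a$ in $D$.

For $b$ in $D$, let $L_b$ be the fraction field of the henselization of $\mathbb A^d_\C$ at $(b,0,\dots,0)$. The field $F$ embeds in $L_b$ over $\C(t_1,\dots,t_d)$. If $a\ne b$, then Hensel's lemma provides a compatible system of $2^k$th roots of $t_1-a$ in $L_b$. By Lemmas \ref{lem:trivial} and \ref{lem:nontrivial}, the spectrum $(X_a)_{L_b}$ is equivalent to $\mmf_{L_b}$ if and only if $a\ne b$.

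Thus the spectra $(X_a)_F$ are pairwise inequivalent, and none of them is equivalent to $\mmf_F$. The statement about the algebraic closure follows from Lemma \ref{lem:trivial}.
\end{proof}

\end{document}
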